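\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\lf{\mathfrak l}
\newcommand\af{\mathfrak a}
\newcommand\tf{\mathfrak t}
\newcommand\rf{\mathfrak r}
\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathfrak X}
\newcommand\D{\mathcal D}
\newcommand\V{\mathcal V}
\newcommand\Co{\mathcal C}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\ord{\operatorname{ord}}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Prop]{Definition}
\numberwithin{equation}{section}
\title[Uniqueness for spherical homogeneous spaces]{A short proof of the uniqueness property for spherical homogeneous spaces}
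\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group. Losev proved that a spherical homogeneous $G$-space is determined by its weight lattice, valuation cone and colors. We give a short proof that uses no classification results, no wonderful embeddings and no moduli schemes. The first discrepancy between two spaces with the same invariants defines a semiinvariant quadratic form on the nilradical of a parabolic subalgebra, and such forms are controlled by Richardson's dense orbit theorem. The method also gives Losev's description of the equivariant automorphism group.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero. Let $G$ be a connected reductive group, $B$ a Borel subgroup and $T\subset B$ a maximal torus. A homogeneous space $X=G/H$, and the subgroup $H$, are called {\it spherical} when $X$ contains an open $B$-orbit. Luna and Vust \cite{LV} described the embeddings of such a space by means of the following three invariants.

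The {\it weight lattice} $\X_X$ consists of the weights of the $B$-eigenfunctions in $\K(X)$. The eigenfunction $f_\lambda$ of weight $\lambda\in\X_X$ is unique up to a scalar. Hence a $\Q$-valued valuation $\nu$ of $\K(X)$ over $\K$ defines an element $\lambda\mapsto\nu(f_\lambda)$ of $\Hom(\X_X,\Q)$. The elements that come from $G$-invariant valuations form the {\it valuation cone} $\V_X$. Finally, $\D_X$ is the set of {\it colors}, that is, of $B$-stable prime divisors in $X$. With a color $D$ one records its stabilizer $G_D$ and the functional $\varphi_D:\lambda\mapsto\ord_D(f_\lambda)$.

We say that $X$ and $X'$ {\it have the same invariants} if $\X_X=\X_{X'}$, $\V_X=\V_{X'}$, and some bijection $\D_X\to\D_{X'}$ preserves $G_D$ and $\varphi_D$. Luna \cite{Lu2} proposed to classify spherical subgroups by such data and did so in type $A$. The uniqueness half of his program is the following result.

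\begin{Thm}[{Losev, \cite[Theorem 1]{Lo}}]\label{T1}
If two spherical homogeneous spaces $G/H$ and $G/H'$ have the same invariants, then $H$ and $H'$ are conjugate in $G$.
\end{Thm}

The invariants also determine the group $\Aut^G(X)$ of equivariant automorphisms. This group acts on each line $\K f_\lambda$. If $\Lambda_X\subset\X_X$ is the sublattice of those $\lambda$ for which the action is trivial, then $\Aut^G(X)\cong\Hom(\X_X/\Lambda_X,\K^\times)$, see \cite{K3}. Let $\Psi_X\subset\X_X$ be the set of {\it spherical roots}, the primitive outer normals to the facets of $\V_X$. Some spherical roots are called {\it distinguished}; this notion is recalled in Definition \ref{D:dist}.

\begin{Thm}[{Losev, \cite[Theorem 2]{Lo}}]\label{T2}
A basis of $\Lambda_X$ is obtained from $\Psi_X$ by doubling every element that is distinguished or lies outside the root lattice of $G$.
\end{Thm}

Losev proves Theorem \ref{T2} first and uses it for Theorem \ref{T1}. Both proofs are inductions over inclusions of spherical subgroups. They rest on the classifications of reductive spherical subgroups and of wonderful varieties of rank at most two, and on a finiteness theorem from \cite{AB}. Another proof of Theorem \ref{T1} combines \cite{Lu2} with Cupit-Foutou's work on invariant Hilbert schemes \cite{CF}. The simplest proof known to us, and the closest to ours, is that of Avdeev and Cupit-Foutou \cite{ACF}. They pass to affine varieties and compute the tangent space of the Alexeev--Brion moduli scheme at its horospherical point. Most of the work lies in showing that this space is multiplicity free and in listing its weights, which involves individual root systems and their structure constants. Related computations appear in \cite{BCF,BVS}.

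We keep from \cite{AB,ACF} the idea of comparing two spaces near their common horospherical degeneration, but we need neither the moduli scheme nor the list of weights. We expand the functional of evaluation at a base point as a sum $\sum_\gamma\ell_\gamma$ of weight components, and consider the first component at which two spaces differ. The main observation (Proposition \ref{P:Q}) is that, unless $\gamma$ is a simple root, this difference is faithfully recorded by a {\it semiinvariant quadratic form of weight $\gamma$ on the nilradical of a parabolic subalgebra}. The parabolic subgroup has a dense orbit there, so a semiinvariant is determined by its weight up to a scalar. This gives multiplicity one. It also turns linear relations between weights into multiplicative relations between polynomials of degree at most two. Unique factorization then leaves a single case, a sum of two simple roots, and one Serre relation settles it. Theorem \ref{T2} is not used along the way.

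Several ingredients are borrowed. Writing $\h$ as the graph of a linear map, whose weights govern $\V_X$ and are constrained by the bracket, goes back to Brion and Pauer \cite{BP} and Brion \cite{Br1}. The torus bundle of Subsection \ref{S:red} is the usual Cox construction, cf.\ \cite{Br2}; a reduction of this kind is also made in \cite[Theorem 4.24]{ACF}. The computation in Proposition \ref{P:Q}(1) is a variant of the known fact that the symmetric part of a $1$-cocycle with coadjoint values is an invariant form, see \cite{NW}. The use of a dense orbit to control semiinvariants is standard \cite{SK}. As far as we know, the quadratic forms and Richardson's theorem have not been applied to the uniqueness problem before.

Section \ref{S:not} fixes notation. Section \ref{S:pre} states the three theorems that we quote and proves the other facts on spherical spaces that we need. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S:pf}.

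\section{Notation, terminology and conventions}\label{S:not}

Neither theorem changes when $G$ is replaced by a finite covering. So we assume that $G=G'\times C$, where $G'$ is semisimple and simply connected and $C$ is a torus. Then $\K[G']$ is factorial and its units are constant. The group $G$ acts on functions by $(gf)(y)=f(g^{-1}y)$, and $\g$ acts by the corresponding derivations. On $G$ itself we use the action by left translations. Lie algebras are denoted by German letters.

We fix a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\g$ that is rational and positive definite on the cocharacters of $T$. It identifies $\g^*$ with $\g$, and weights with elements of $\tf$. When $X$ is clear from the context we write $\X,\V,\D,\Psi$ for its invariants.

\begin{longtable}{p{2cm}p{9.8cm}}
$\Pi$ & the set of simple roots.\\
$e_\beta$, $\beta^\vee$ & a root vector and the coroot of a root $\beta$.\\
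$\Supp\gamma$ & the set of simple roots occurring in $\gamma$.\\
$P_\alpha$ & the minimal parabolic subgroup over $B$ given by $\alpha\in\Pi$.\\
$u_\alpha(s)$ & $=\exp(-se_{-\alpha})$.\\
$V(\lambda)$, $v_\lambda$ & the simple module of highest weight $\lambda$ and a fixed highest vector in it.\\
$\D(\alpha)$ & $=\{D\in\D\mid P_\alpha\not\subset G_D\}$.\\
$\Co$ & the cone $\Q_{\geqslant0}\Psi$.\\
$P=LN$ & the group $\bigcap_{D\in\D}G_D$, with Levi subgroup $L\supset T$ and unipotent radical $N$.\\
$P^-$, $N^-$ & the opposite parabolic subgroup and its unipotent radical.\\
$T_0$, $L_0$ & the groups $\bigcap_{\lambda\in\X}\ker\lambda\subset T$ and $(L,L)T_0$.\\
$\af$ & the $\K$-span of $\X$, so that $\tf=\tf_0\oplus\af$ orthogonally.\\
$z_\beta$ & the linear form $(e_\beta,\cdot)$ on $\n^-$, for a root $\beta$ of $\n$.
\end{longtable}

\section{Preliminaries}\label{S:pre}

Apart from textbook material on reductive groups, we use three results without proof.
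\begin{itemize}
\item[(A)] (Brion, \cite[Theorem 3.5]{Br1}) The set $\Psi$ is linearly independent, and $\V=\{\theta\in\Hom(\X,\Q)\mid\langle\theta,\Psi\rangle\leqslant0\}$.
\item[(B)] (\cite[Corollary 1.5]{K1}) Every $G$-invariant valuation of $\K(G/H)$ extends to a $G$-invariant valuation of $\K(G)$.
\item[(C)] (Richardson, \cite{R}) A parabolic subgroup of $G$ has a dense orbit in the Lie algebra of its unipotent radical.
\end{itemize}

The statements of this section are known in substance, and we prove them in the form we need. Subsection \ref{S:base} is the local structure theorem of \cite{BLV}, with the argument of \cite{K2}. Subsection \ref{S:simple} and Lemma \ref{L:log} belong to Luna's analysis of colors \cite{Lu1}. In Subsection \ref{S:fact} we encode a space whose colors are principal divisors by a linear functional. In Subsection \ref{S:red} we reduce Theorem \ref{T1} to such spaces. Throughout, $X$ is a spherical homogeneous space.

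\subsection{Base points}\label{S:base}
The open $B$-orbit $X^0$ is affine, so its complement is the union of the colors. In particular $X^0$ is $P$-stable. Choose $x\in X^0$, put $H=G_x$, and normalize all $f_\lambda$ by $f_\lambda(x)=1$. Then $f_{\lambda+\mu}=f_\lambda f_\mu$.

The preimage of a color $D$ under $g\mapsto gx$ is a reduced $C$-stable divisor in $G$. It has a unique $C$-invariant equation $F_D$ with $F_D(1)=1$, and
$$F_D(b^{-1}gh)=\omega_D(b)F_D(g)\chi_D(h)\qquad(b\in B,\ h\in H)$$
for some characters $\omega_D,\chi_D$. The weight $\omega_D$ is dominant, trivial on $C$ and independent of $x$. The stabilizer of the line $\K F_D$ is $G_D$, so $\langle\omega_D,\alpha^\vee\rangle>0$ if and only if $D\in\D(\alpha)$. Comparing divisors, and then weights, we get
\begin{equation}\label{E:div}
f_\lambda(gx)=\chi(g)\prod_D F_D(g)^{\langle\varphi_D,\lambda\rangle},\qquad
\alpha^\vee|_\X=\sum_D\langle\omega_D,\alpha^\vee\rangle\varphi_D,
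\end{equation}
where $\chi$ is a character of $G$ depending on $\lambda$. Put $F=\prod_DF_D$ and $\omega=\sum_D\omega_D$. Then $\omega$ is a character of $P$, and $(\omega,\beta)>0$ for all roots $\beta$ of $\n$.

\begin{defi}
A point $x\in X^0$ is a {\it base point} if $(\xi F)(1)=0$ for all $\xi\in\n^-$. The set of base points is denoted by $Z$.
\end{defi}

\begin{Lem}\label{L:lst}
The set $Z$ is a single $T$-orbit, and the action map $N\times Z\to X^0$ is an isomorphism. For $x\in Z$ we have $T_x=T_0$ and $P_x=L_0$. The lattice $\X$ is orthogonal to the roots of $L$.
\end{Lem}
\begin{proof}
Sending $x$ to the functional $\xi\mapsto(\xi F)(1)$ defines a $P$-equivariant map $X^0\to\omega+\n\subset\g$. Its fiber over $\omega$ is $Z$. The group $L$ fixes $\omega$, and $N$ acts simply transitively on $\omega+\n$. Hence $N\times Z\cong X^0$, and $Z$ is an affine $L$-variety on which $B\cap L$ is transitive. Every highest vector in the $L$-module $\K[Z]$ is therefore invertible. Its weight and the opposite weight are both dominant for $L$, so they are orthogonal to the roots of $L$. Thus $(L,L)$ acts trivially on $Z$. The assertions follow, since the $f_\lambda$ restrict precisely to the $T$-eigenfunctions on $Z$.
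\end{proof}

\subsection{Colors and simple roots}\label{S:simple}
From now on $x$ is a base point. For $\alpha\in\Pi$ put $d_\alpha=\langle\omega,\alpha^\vee\rangle$. If $d_\alpha=2$, write $\sum_D\langle\omega_D,\alpha^\vee\rangle D=D^+_\alpha+D^-_\alpha$. These two colors may coincide. Denote their functionals by $\varphi_\alpha^\pm$.

\begin{Lem}\label{L:line}
We have $d_\alpha\leqslant2$. If $d_\alpha\leqslant1$, then $f_\lambda(u_\alpha(s)x)=1$ for all $\lambda\in\X$. If $d_\alpha=2$, then $2\alpha\in\X$, and there is $a_\alpha\in\K^\times$ such that $F(u_\alpha(s))=1-a_\alpha^2s^2$ and
\begin{equation}\label{E:line}
f_\lambda(u_\alpha(s)x)=(1+a_\alpha s)^{\langle\varphi^+_\alpha,\lambda\rangle}(1-a_\alpha s)^{\langle\varphi^-_\alpha,\lambda\rangle}.
\end{equation}
\end{Lem}
\begin{proof}
The restriction of $F_D$ to $P_\alpha$ is a section of a line bundle of degree $\langle\omega_D,\alpha^\vee\rangle$ on $B\backslash P_\alpha\cong\mathbb P^1$. The orbit map $P_\alpha\to X$ is smooth, so $F$ has $d_\alpha$ distinct zeros on $\mathbb P^1$. Their complement is one orbit of $H\cap P_\alpha$. A subgroup of $\mathrm{PGL}_2$ that preserves a finite set of three or more points is finite, so $d_\alpha\leqslant2$.

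The polynomial $F(u_\alpha(s))$ has degree at most $d_\alpha$ and constant term $1$. It has no linear term because $x$ is a base point. If $d_\alpha\leqslant1$, it equals $1$, and so do its factors $F_D(u_\alpha(s))$. If $d_\alpha=2$, it equals $1-a_\alpha^2s^2$, and $a_\alpha\neq0$ since $\infty$ is not a double zero. Choose the sign of $a_\alpha$ so that $1\pm a_\alpha s$ divides $F_{D^\pm_\alpha}(u_\alpha(s))$. The formulas for $f_\lambda$ now follow from \eqref{E:div}. Finally, $F$ is invariant under conjugation by $T_0\subset B\cap H$. So $2\alpha$ is trivial on $T_0$ when $d_\alpha=2$.
\end{proof}

\begin{Cor}\label{C:omega}
The weights $\omega_D$ are determined by the invariants of $X$.
\end{Cor}
\begin{proof}
We must find the numbers $\langle\omega_D,\alpha^\vee\rangle$ for $D\in\D(\alpha)$. If $\D(\alpha)$ has two elements, both numbers are $1$. If $\D(\alpha)=\{D\}$, then $\alpha^\vee|_\X=d_\alpha\varphi_D$, which determines $d_\alpha$ when $\varphi_D\ne0$. When $\varphi_D=0$ we have $2\alpha\notin\X$, so $d_\alpha=1$.
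\end{proof}

\subsection{Factorial spaces}\label{S:fact}
Call $X$ {\it factorial} if each color $D$ is the divisor of $f_{\lambda_D}$ for some $\lambda_D\in\X$. In this subsection $X$ is factorial. Fix the weights $\lambda_D$ and put
$$\kappa=\sum_D\lambda_D,\qquad\Gamma=\{\lambda\in\X\mid\langle\varphi_D,\lambda\rangle\geqslant0\text{ for all }D\},\qquad M=\bigoplus_{\lambda\in\Gamma}V(\lambda).$$
The monoid $\Gamma$ generates $\X$, and $\K[X^0]=\K[X][f_\kappa^{-1}]$. By \eqref{E:div}, $f_\kappa(gx)$ and $F(g)$ differ by a character of $G$, and so do $\kappa$ and $\omega$.

There is a unique isomorphism of $G$-modules $M\to\K[X]$ that sends each $v_\lambda$ to $f_\lambda$. Evaluation at $x$ becomes a linear form $\ell\in M^*$, the {\it functional of} $(X,x)$. Grade $M$ by the depth below the highest weight:
$$M=\bigoplus_{\gamma\in\Z_{\geqslant0}\Pi}M_\gamma,\qquad M_\gamma=\bigoplus_{\lambda\in\Gamma}V(\lambda)_{\lambda-\gamma}.$$
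Let $\ell_\gamma\in M_\gamma^*\subset M^*$ be the components of $\ell$. The component $\ell_0$ is given by $\ell_0(v_\lambda)=1$. Since $x$ is a base point, every $\ell_\gamma$ vanishes on $\n^-v_\kappa$.

\begin{Lem}\label{L:ell}
\begin{enumerate}
\item The stabilizer of $\ell$ in $G$ is $G_x$.
\item Replacing $x$ by $tx$, $t\in T$, multiplies $\ell_\gamma$ by $\gamma(t)$. In particular, $\ell_\gamma=0$ unless $\gamma\in\X$.
\item The weights $\gamma$ with $\ell_\gamma\neq0$ generate the cone $\Co$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Any two points of $X$ lie in a common translate of $X^0$, so $\K[X]$ separates them.

(2) The normalized function $f_\lambda$ is multiplied by $\lambda(t)$, while a function $v$ of weight $\lambda-\gamma$ satisfies $v(tx)=(\gamma-\lambda)(t)v(x)$. For the second claim take $t\in T_0$.

(3) Let $\nu$ be a $G$-invariant valuation. The algebra $R=\{f\in\K[X^0]\mid\nu(f)\geqslant0\}$ is $N$-stable and contains $v/f_\lambda$ for all $v\in V(\lambda)\subset\K[X]$. In particular it contains the functions $\xi f_\kappa/f_\kappa$, $\xi\in\n^-$. These are the coordinates of the map $X^0\to\omega+\n\cong N$. So $R$ contains the first factor of $\K[X^0]=\K[N]\otimes\K[Z]$. For $f\in R$ write $f(n^{-1}y)=\sum_i q_i(n)r_i(y)$ with $q_i\in\K[N]$ and $r_i\in R$. Putting $y=nz$ with $z\in Z$, we see that $1\otimes f|_Z\in R$. If $f=v/f_\lambda$, where $v\in V(\lambda)_{\lambda-\gamma}$ and $\ell(v)\ne0$, then $1\otimes f|_Z=\ell(v)f_{-\gamma}$. Hence $\nu(f_\gamma)\leqslant0$. Thus $\ell_\gamma\neq0$ implies $\gamma\in\Co$.

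Conversely, choose a finite set $\Gamma_1\subset\Gamma$ generating $\X$. Let $\Omega$ be the finite set of those $\gamma$ for which $\ell_\gamma$ is nonzero on some $V(\lambda)$, $\lambda\in\Gamma_1$. Let $\theta$ be a one-parameter subgroup of $T$ with $\langle\theta,\Omega\rangle\leqslant0$. The order at $s=0$ of $f(g\theta(s)^{-1}x)\in\K(G)(s)$ defines a $G$-invariant valuation $\nu$ of $\K(X)$. From
$$f_\lambda(g\theta(s)^{-1}x)=\sum_\gamma s^{\langle\theta,\lambda-\gamma\rangle}\ell_\gamma(g^{-1}v_\lambda)$$
we get $\nu(f_\lambda)=\langle\theta,\lambda\rangle$ for $\lambda\in\Gamma_1$. Hence $\theta|_\X\in\V$. By duality, $\Co\subset\Q_{\geqslant0}\Omega$.
\end{proof}

For $\alpha\in\Pi$ and $\lambda\in\X$ put $y_\alpha(\lambda)=e_{-\alpha}f_\lambda/f_\lambda$ and $b_\alpha(\lambda)=y_\alpha(\lambda)(x)$. Both are additive in $\lambda$. If $d_\alpha=2$, then $b_\alpha=a_\alpha(\varphi_\alpha^+-\varphi_\alpha^-)$ by \eqref{E:line}.

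\begin{Lem}\label{L:log}
\begin{enumerate}
\item Let $\langle\lambda,\alpha^\vee\rangle=0$. Then $y_\alpha(\lambda)=b_\alpha(\lambda)f_{-\alpha}$ if $\alpha\in\X$, and $y_\alpha(\lambda)=0$ otherwise.
\item If $\D(\alpha)$ has two elements, then $\alpha\in\X$ and $\langle\varphi_\alpha^\pm,\alpha\rangle=1$.
\end{enumerate}
\end{Lem}
\begin{proof}
In (1) the function $y_\alpha(\lambda)$ has weight $-\alpha$ and is killed by $e_\delta$ for all $\delta\in\Pi$, whence the claim. For (2) apply (1) to $\lambda=\lambda_{D^+_\alpha}-\lambda_{D^-_\alpha}$. Here $b_\alpha(\lambda)=2a_\alpha\neq0$. So $\alpha\in\X$, and $f_{-\alpha}$ is a multiple of a logarithmic derivative. Its poles are therefore simple, that is, $\langle\varphi^\pm_\alpha,\alpha\rangle\leqslant1$. The sum of these two numbers is $2$ by \eqref{E:div}.
\end{proof}

\subsection{Reduction to factorial spaces}\label{S:red}
Let $X$ be arbitrary again. Let $S=(\K^\times)^\D$, with coordinate characters $\varepsilon_D$, and put
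$$\widehat G=G\times S,\qquad\widehat H=\{(h,(\chi_D(h))_D)\mid h\in H\},\qquad\widehat X=\widehat G/\widehat H.$$
Then $\widehat X\to X$ is a principal $S$-bundle, and $\widehat X$ is spherical for $\widehat G$.

\begin{Lem}\label{L:red}
The space $\widehat X$ is factorial, its invariants are determined by those of $X$, and $\Psi_{\widehat X}=\Psi_X$. The coset $\widehat x=\widehat H$ is a base point.
\end{Lem}
\begin{proof}
The colors of $\widehat X$ are the preimages $\widehat D$ of the colors of $X$, with stabilizers $G_D\times S$. They have the same equations $F_D$, so $\widehat x$ is a base point. The function $F_D(g)\varepsilon_D(s)^{-1}$ descends to $\widehat X$. It has divisor $\widehat D$ and weight $\lambda_D=\omega_D+\varepsilon_D$. Consequently
$$\X_{\widehat X}=\X_X\oplus\bigoplus_D\Z\lambda_D,\qquad\Big\langle\varphi_{\widehat D},\,\lambda+\sum_{D'}n_{D'}\lambda_{D'}\Big\rangle=\langle\varphi_D,\lambda\rangle+n_D .$$
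By Corollary \ref{C:omega} these data depend only on the invariants of $X$. By Lemma \ref{L:ell}(3), $\V_{\widehat X}$ is cut out by sums of roots that lie in $\X_{\widehat X}$. These are trivial on $S$ and hence lie in $\X_X$. So $\V_{\widehat X}$ is the full preimage of its image in $\Hom(\X_X,\Q)$. That image is $\V_X$, by (B) applied to $X=\widehat G/(H\times S)$.
\end{proof}

Since $X=\widehat X/S$, it suffices to prove Theorem \ref{T1} for factorial spaces.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S:pf}

In Subsections \ref{S:lead}--\ref{S:T1}, $X$ and $X'$ are factorial spaces with the same invariants, and their colors are identified. We use the same $\lambda_D$ and the same labels $D_\alpha^\pm$ for both. The objects $P$, $L_0$, $\af$, $\kappa$, $d_\alpha$, $\Co$, $M$ and $\ell_0$ are then common to the two spaces. Choose base points $x,x'$ and let $\ell,\ell'$ be their functionals. Our aim is to achieve $\ell=\ell'$ by moving $x$.

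Subsection \ref{S:lead} finds linear conditions on the first difference between $\ell$ and $\ell'$. Subsection \ref{S:Q} converts their solutions into quadratic forms. Subsection \ref{S:two} treats the one case that these forms do not decide. The theorems are then deduced in Subsections \ref{S:T1} and \ref{S:T2}.

\subsection{Leading terms}\label{S:lead}
Put $\h_0=\lf_0\oplus\n^-$ and $\rf=\af\oplus\n$, so that $\g=\h_0\oplus\rf$. The restriction of $\ell_0$ to $V(\lambda)$ is a lowest vector of weight $-\lambda$, so $\h_0\ell_0=0$. The map $\eta\mapsto\eta\ell_0$ is injective on $\rf$, because $(\kappa,\beta)>0$ for the roots $\beta$ of $\n$ and $\Gamma$ spans $\af$. Thus $\h_0$ is the annihilator of $\ell_0$. Note also that an element of $\g$ of weight $\epsilon$ maps $M_\gamma^*$ to $M^*_{\gamma+\epsilon}$.

\begin{defi}
For $\gamma\neq0$ let $E_\gamma$ be the space of all $p\in M_\gamma^*$ such that
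$$\lf_0p=0,\qquad\n^-p\subset\g\ell_0,\qquad p(\n^-v_\kappa)=0.$$
For $p\in E_\gamma$ define $c_p:\h_0\to\rf$ by $\xi p=c_p(\xi)\ell_0$. This map raises weights by $\gamma$.
\end{defi}

Lemma \ref{L:lst} gives $\g=\g_x\oplus\rf$ and $\lf_0\subset\g_x$. So there is a unique linear map $\Phi:\h_0\to\rf$ with $\xi-\Phi(\xi)\in\g_x$, and it vanishes on $\lf_0$. Let $\Phi_\delta$ be the part of $\Phi$ that raises weights by $\delta$. It is zero unless $\delta\in\Z_{\geqslant0}\Pi\setminus\{0\}$. We write $\delta\prec\gamma$ when $\gamma-\delta\in\Co\setminus\{0\}$. In that case $\delta$ has smaller height than $\gamma$, since $\Co\subset\Q_{\geqslant0}\Pi$ by Lemma \ref{L:ell}(3).

\begin{Lem}\label{L:lead}
Let $\gamma\neq0$.
\begin{enumerate}
\item If $\ell_\delta=0$ for all nonzero $\delta\prec\gamma$, then $\ell_\gamma\in E_\gamma$ and $c_{\ell_\gamma}=\Phi_\gamma$.
\item If $\ell_\delta=\ell'_\delta$ for all $\delta\prec\gamma$, then $\ell_\gamma-\ell'_\gamma\in E_\gamma$.
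\end{enumerate}
\end{Lem}
\begin{proof}
For $\xi\in\h_0$ we have $\xi\ell=\Phi(\xi)\ell$. In components this reads
\begin{equation}\label{E:rec}
\xi\ell_\gamma=\Phi_\gamma(\xi)\ell_0+\sum_{\delta\neq0,\gamma}\Phi_\delta(\xi)\ell_{\gamma-\delta}.
\end{equation}
Since $\ell_\gamma=0$ for $\gamma\notin\Co$, induction on the height shows that $\Phi_\gamma=0$ for $\gamma\notin\Co$. Hence only terms with $\delta\prec\gamma$ and $\gamma-\delta\prec\gamma$ contribute to the sum. This proves (1). A second induction shows that $\Phi_\gamma$ is determined by $\ell_\gamma$ and the $\ell_\delta$ with $\delta\prec\gamma$. In the situation of (2) the sum in \eqref{E:rec} is therefore the same for $X$ and $X'$. Subtracting, we get $\xi(\ell_\gamma-\ell'_\gamma)=(\Phi_\gamma-\Phi'_\gamma)(\xi)\ell_0$.
\end{proof}

\subsection{Quadratic forms on the nilradical}\label{S:Q}
By a {\it semiinvariant} we mean a polynomial on $\n^-$ on which $P^-$ acts through a character.

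\begin{Prop}\label{P:Q}
For $p\in E_\gamma$ and $\xi\in\n^-$ put $Q_p(\xi)=(c_p(\xi),\xi)$.
\begin{enumerate}
\item The quadratic form $Q_p$ is a semiinvariant of weight $\gamma$.
\item If $\gamma\notin\Pi$, the linear map $p\mapsto Q_p$ is injective.
\end{enumerate}
\end{Prop}
\begin{proof}
Write $c=c_p$. For $\xi,\eta\in\h_0$ we have
$$[\eta,\xi]p=\eta c(\xi)\ell_0-\xi c(\eta)\ell_0=\big([\eta,c(\xi)]-[\xi,c(\eta)]\big)\ell_0.$$
So $c([\eta,\xi])\equiv[\eta,c(\xi)]-[\xi,c(\eta)]$ modulo $\h_0$. Pairing with $\zeta\in\h_0^\perp=\af\oplus\n^-$ gives
\begin{equation}\label{E:coc}
(c([\eta,\xi]),\zeta)+(c(\xi),[\eta,\zeta])=(c(\eta),[\xi,\zeta]).
\end{equation}

(1) Take $\zeta=\xi\in\n^-$. The right side of \eqref{E:coc} vanishes, and the left side is the derivative of $Q_p$ at $\xi$ in the direction $[\eta,\xi]$. Thus $Q_p$ is $\h_0$-invariant. It is a combination of products $z_\beta z_{\beta'}$ with $\beta+\beta'=\gamma$, so it has $T$-weight $\gamma$. This suffices, as $\p^-=\tf+\h_0$.

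(2) For roots $\beta,\beta'$ of $\n$ put $c_{\beta\beta'}=(c(e_{-\beta}),e_{-\beta'})$. Taking $\zeta=\lambda\in\af$ in \eqref{E:coc} gives
\begin{equation}\label{E:sym}
(c([e_{-\beta'},e_{-\beta}]),\lambda)=(\lambda,\beta)c_{\beta'\beta}-(\lambda,\beta')c_{\beta\beta'}.
\end{equation}
The left side vanishes for $\lambda=\kappa$, because $(c(\xi),\kappa)=\ell_0(c(\xi)v_\kappa)=p(\xi v_\kappa)=0$ for all $\xi\in\n^-$. Hence
\begin{equation}\label{E:pos}
c_{\beta\beta'}+c_{\beta'\beta}=\frac{(\kappa,\beta+\beta')}{(\kappa,\beta)}\,c_{\beta\beta'},
\end{equation}
and the fraction is a positive rational number. If $Q_p=0$, then all $c_{\beta\beta'}$ vanish, so $c$ takes values in $\af$. For $\alpha\in\Pi$ the element $c(e_{-\alpha})$ has weight $\gamma-\alpha\neq0$, so it is zero. Then $p$ vanishes on $\sum_{\alpha\in\Pi}e_{-\alpha}M$, which contains $M_\gamma$.
\end{proof}

\begin{Lem}\label{L:semi}
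\begin{enumerate}
\item Nonzero semiinvariants of equal weight are proportional. In particular, $\dim E_\gamma\leqslant1$ for $\gamma\notin\Pi$.
\item A linear factor of a nonzero semiinvariant is proportional to $z_\alpha$ for some $\alpha\in\Pi$.
\item If $\alpha\in\Pi\cap\X$, then $\alpha$ is a root of $\n$ and $z_\alpha$ is a semiinvariant.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) The ratio is a $P^-$-invariant rational function on $\n^-$. It is constant by (C).

(2) As $P^-$ is connected, the factor is a semiinvariant, hence a multiple of some $z_\beta$. If $\beta\notin\Pi$, write $\beta=\beta_1+\beta_2$ with $\beta_1$ a root of $\n$ and $\beta_2$ a positive root. Then $z_\beta([e_{-\beta_2},e_{-\beta_1}])\neq0$, so $e_{-\beta_2}$ does not kill $z_\beta$. This is a contradiction.

(3) By Lemma \ref{L:lst}, $\alpha$ is orthogonal to the roots of $L$, so it is a root of $\n$. All negative root vectors kill $z_\alpha$. In particular $z_\alpha$ is a lowest vector for $L$, and by orthogonality it spans an $L$-stable line.
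\end{proof}

\subsection{Sums of two simple roots}\label{S:two}

\begin{Lem}\label{L:two}
Let $\alpha_1,\alpha_2$ be distinct simple roots with $d_{\alpha_1}=d_{\alpha_2}=2$, and let $\gamma=\alpha_1+\alpha_2$. If $\ell_{j\alpha_i}=\ell'_{j\alpha_i}$ for $i=1,2$ and all $j$, then $\ell_\gamma=\ell'_\gamma$.
\end{Lem}
\begin{proof}
We may assume that $\gamma\in\X$. Write $\partial_i=e_{-\alpha_i}$ and shorten the index $\alpha_i$ to $i$ elsewhere. The hypothesis says that $f_\lambda(u_i(s)x)=f'_\lambda(u_i(s)x')$ for $\lambda\in\Gamma$, and hence for all $\lambda\in\X$. So the numbers $(\partial_i^jf_\lambda)(x)$, in particular the $b_i(\lambda)$, are the same for both spaces. We have to show that the differences
\begin{align*}
\Delta_1(\lambda)&=(\partial_2\partial_1f_\lambda)(x)-(\partial_2\partial_1f'_\lambda)(x'),\\
\Delta_2(\lambda)&=(\partial_1\partial_2f_\lambda)(x)-(\partial_1\partial_2f'_\lambda)(x')
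\end{align*}
vanish.

{\it Step 1.} We have $(\partial_2\partial_1f_\lambda)(x)=(\partial_2y_1(\lambda))(x)+b_1(\lambda)b_2(\lambda)$. Hence $\Delta_1$ is additive in $\lambda$, and by Lemma \ref{L:log}(1) it vanishes when $\langle\lambda,\alpha_1^\vee\rangle=0$. The same applies to $\Delta_2$. So $\Delta_i=k_i\alpha_i^\vee$ on $\X$, with $k_i\in\K$. Since $[\partial_1,\partial_2]\in\n^-$, we have $\Delta_1(\kappa)=\Delta_2(\kappa)$. As $\langle\kappa,\alpha_i^\vee\rangle=2$, this gives $k_1=k_2=:k$.

If $\alpha_1\perp\alpha_2$, then $\Delta_1=\Delta_2$, and evaluation at $2\alpha_1\in\X$ gives $k=0$. Otherwise we may number the roots so that $\langle\alpha_2,\alpha_1^\vee\rangle=-1$.

{\it Step 2.} We find $\lambda\in\X$ orthogonal to $\alpha_1$ and $\alpha_2$ with $b_1(\lambda)\neq0$. Since $\langle\varphi_1^++\varphi_1^-,\gamma\rangle=\langle\gamma,\alpha_1^\vee\rangle=1$, the colors $D_1^\pm$ are distinct. By Lemma \ref{L:log}(2), $\alpha_1\in\X$, hence $\alpha_2\in\X$, and $\langle\varphi_1^\pm,\alpha_1\rangle=1$. On the other hand $\langle\varphi_2^++\varphi_2^-,\alpha_1\rangle=\langle\alpha_1,\alpha_2^\vee\rangle<0$. So there is a color $D\in\D(\alpha_2)\setminus\D(\alpha_1)$. Put $\mu=\lambda_{D_1^+}-\lambda_{D_1^-}$. Then $\lambda=\langle\lambda_D,\alpha_2^\vee\rangle\mu-\langle\mu,\alpha_2^\vee\rangle\lambda_D$ has the required properties.

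{\it Step 3.} The Serre relation $\partial_1^2\partial_2-2\partial_1\partial_2\partial_1+\partial_2\partial_1^2=0$, applied to the formal power series $\log f_\lambda$ at $x$, gives
$$\partial_1^2y_2(\lambda)+(\partial_2\partial_1-2\partial_1\partial_2)y_1(\lambda)=0.$$
By Lemma \ref{L:log}(1) this is
$$b_2(\lambda)\,\partial_1^2f_{-\alpha_2}+b_1(\lambda)\,(\partial_2\partial_1-2\partial_1\partial_2)f_{-\alpha_1}=0.$$
Evaluate at $x$ and subtract the same identity for $X'$. The first terms cancel, and we obtain $\Delta_1(\alpha_1)=2\Delta_2(\alpha_1)$. That is, $2k=2k\langle\alpha_1,\alpha_2^\vee\rangle$, so $k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S:T1}
By Lemma \ref{L:ell}(3), each extremal ray of $\Co$ contains a shortest nonzero weight $\sigma$ with $\ell_\sigma\neq0$. Let $\Sigma$ be the set of these weights. For $\sigma\in\Sigma$, any $\delta\in\Co$ with $\delta\prec\sigma$ lies on the same ray and is shorter. So $\ell_\sigma\in E_\sigma$ by Lemma \ref{L:lead}(1). Put
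$$Q_\sigma=Q_{\ell_\sigma}\quad\text{if }\sigma\notin\Pi,\qquad Q_\sigma=z_\sigma\quad\text{if }\sigma\in\Pi.$$
By Subsection \ref{S:Q}, $Q_\sigma$ is a nonzero semiinvariant of weight $\sigma$ and of degree at most two.

Lemma \ref{L:line} describes the components $\ell_{j\alpha}$ for $\alpha\in\Pi$, since $f_\lambda(u_\alpha(s)x)=\ell(\exp(se_{-\alpha})v_\lambda)$. It shows the following.
\begin{itemize}
\item[($*$)] If $d_\alpha\leqslant1$, then $\ell_{j\alpha}=0$ for $j>0$. If $d_\alpha=2$, then $\Sigma$ contains $\sigma=\alpha$ when $D_\alpha^+\neq D_\alpha^-$, and $\sigma=2\alpha$ when $D_\alpha^+=D_\alpha^-$. The component $\ell_\sigma$ is $a_\alpha$, respectively $a_\alpha^2$, times a functional that depends only on the invariants. It determines all $\ell_{j\alpha}$.
\end{itemize}

\begin{Prop}\label{P:rigid}
If $\ell_\sigma=\ell'_\sigma$ for all $\sigma\in\Sigma$, then $\ell=\ell'$.
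\end{Prop}
\begin{proof}
Suppose not, and choose $\gamma$ of minimal height with $p=\ell_\gamma-\ell'_\gamma\neq0$. Then $\gamma\notin\Sigma$, and by ($*$) $\gamma$ is not a multiple of a simple root. By Lemma \ref{L:lead}(2) and Proposition \ref{P:Q}, $Q_p$ is a nonzero semiinvariant of weight $\gamma$. Since $\gamma\in\Co$, we have $m\gamma=\sum_{\sigma\in\Sigma}m_\sigma\sigma$ with integers $m>0$ and $m_\sigma\geqslant0$. By Lemma \ref{L:semi}(1),
$$Q_p^{\,m}=\mathrm{const}\cdot\prod_{\sigma\in\Sigma}Q_\sigma^{\,m_\sigma}.$$
The $Q_\sigma$ have degree one or two, and none is proportional to $Q_p$ because $\gamma\notin\Sigma$. By unique factorization, $Q_p$ is reducible. By Lemma \ref{L:semi}(2) it is proportional to $z_{\alpha_1}z_{\alpha_2}$ with $\alpha_1,\alpha_2\in\Pi$. Thus $\gamma=\alpha_1+\alpha_2$ and $\alpha_1\neq\alpha_2$. Each $Q_\sigma$ with $m_\sigma>0$ is then proportional to a power of $z_{\alpha_1}$ or of $z_{\alpha_2}$, and both kinds occur. So $\Sigma$ contains multiples of $\alpha_1$ and of $\alpha_2$, and $d_{\alpha_1}=d_{\alpha_2}=2$ by ($*$). Now Lemma \ref{L:two} gives $p=0$, a contradiction.
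\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L:red} we may assume that the spaces are factorial. Let $\Sigma'$ be the analogue of $\Sigma$ for $X'$, and let $\sigma\in\Sigma$ and $\sigma'\in\Sigma'$ lie on the same ray. We claim that $\sigma=\sigma'$ and that $\ell_\sigma,\ell'_\sigma$ are proportional. If the ray contains a simple root, this is part of ($*$). Otherwise write $m\sigma=m'\sigma'$ with positive integers $m,m'$. By Lemma \ref{L:semi}(1), the $m$-th power of the quadratic form $Q_{\ell_\sigma}$ is proportional to the $m'$-th power of the quadratic form $Q_{\ell'_{\sigma'}}$. Hence $m=m'$, and $\ell_\sigma,\ell'_\sigma$ lie in the line $E_\sigma$.

By (A) the characters $\sigma\in\Sigma$ are linearly independent. So there is $t\in T$ with $\sigma(t)\ell_\sigma=\ell'_\sigma$ for all $\sigma\in\Sigma$. Replace $x$ by $tx$. Lemma \ref{L:ell}(2) and Proposition \ref{P:rigid} give $\ell=\ell'$. Hence $G_x=G_{x'}$ by Lemma \ref{L:ell}(1).
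\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{S:T2}
Now $X$ is any spherical homogeneous space, $x$ is a base point and $H=G_x$. The symbols $\X$ and $\varphi_D$ refer to $X$, whereas $\ell,\Phi,\Sigma,\kappa$ refer to $(\widehat X,\widehat x)$. The form on $\g\oplus\mathfrak s$ is taken to be an orthogonal sum. By Lemma \ref{L:red}, $\Sigma$ consists of one positive integer multiple of each spherical root of $X$.

\begin{defi}[\cite{Lo}]\label{D:dist}
A spherical root $\tau$ is {\it distinguished} in the following three cases.
\begin{enumerate}
\item $\tau\in\Pi$, and $\varphi_D=\frac12\tau^\vee|_\X$ for all $D\in\D(\tau)$.
\item $\tau=\alpha_1+\dots+\alpha_r$, where $\alpha_1,\dots,\alpha_r\in\Pi$ form a diagram $B_r$ with $r\geqslant2$ and $\alpha_r$ short, and $\D(\alpha_i)=\varnothing$ for $i>1$.
\item $\tau=\alpha_1+2\alpha_2$, where $\alpha_1,\alpha_2\in\Pi$ form a diagram $G_2$ with $\alpha_2$ short.
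\end{enumerate}
\end{defi}

Let $\Sigma^1$ be the set of $\alpha\in\Sigma\cap\Pi$ with $\varphi_\alpha^+=\varphi_\alpha^-$. Put $\overline\sigma=2\sigma$ for $\sigma\in\Sigma^1$ and $\overline\sigma=\sigma$ for the other $\sigma\in\Sigma$.

\begin{Prop}\label{P:aut}
The weights $\overline\sigma$, $\sigma\in\Sigma$, form a basis of $\Lambda_X$.
\end{Prop}
\begin{proof}
The functions $F(g)$ and $f_\lambda(gx)$, $\lambda\in\X$, depend only on $H$. In particular, automorphisms preserve $Z$. So they are the maps $gx\mapsto gtx$ with $t\in T\cap N_G(H)$. Such a map pulls $f_\lambda$ back to $\lambda(t)^{-1}f_\lambda$. It remains to show that $t\in T$ normalizes $H$ if and only if $\overline\sigma(t)=1$ for all $\sigma\in\Sigma$.

The quadratic form $(\Phi(\xi),\xi)$ on $\n^-$ also depends only on $H$. Indeed, it equals $(\eta,\xi)$ for any $\eta\in\p$ with $\xi-\eta\in\h$, since $\h\cap\p=\lf_0$ is orthogonal to $\n^-$. By Lemma \ref{L:lead}(1), its component of weight $\sigma\in\Sigma\setminus\Pi$ is $Q_\sigma$.

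Let $t$ normalize $H$. Then $t$ preserves this form, so $\sigma(t)=1$ for $\sigma\in\Sigma\setminus\Pi$. For $\alpha\in\Sigma\cap\Pi$, passing from $x$ to $tx$ multiplies $a_\alpha$ by $\alpha(t)$. By Lemma \ref{L:line} it changes neither $a_\alpha^2$ nor $a_\alpha(\varphi^+_\alpha-\varphi^-_\alpha)$. Hence $\overline\alpha(t)=1$.

For the converse, note first that a color $D\in\D(\alpha)$ with $\alpha\in\Sigma^1$ lies in no other $\D(\beta)$. Indeed, $\varphi_D=\frac12\alpha^\vee|_\X$. If $\D(\beta)=\{D\}$, then \eqref{E:div} gives $\langle\alpha,\beta^\vee\rangle>0$. If $\D(\beta)$ consists of $D$ and another color, Lemma \ref{L:log}(2) for $\widehat X$ gives $\langle\beta,\alpha^\vee\rangle=2$. Both are impossible for $\beta\neq\alpha$.

Now let all $\overline\sigma(t)=1$. Let $\pi$ be the permutation of $\D$ that exchanges $D_\alpha^+$ and $D_\alpha^-$ for those $\alpha\in\Sigma^1$ with $\alpha(t)=-1$. By the previous paragraph $\pi$ is well defined and preserves $G_D$ and $\varphi_D$. Repeat the construction of $\widehat X$ with the colors relabeled by $\pi$. This gives a factorial space with the same invariants as $\widehat X$, and a base point whose stabilizer projects onto $H$. Let $\ell'$ be its functional. For $\alpha\in\Sigma\cap\Pi$ the relabeling multiplies $a_\alpha$ by $\alpha(t)$, so $\ell'_\alpha=\alpha(t)\ell_\alpha$. For $\sigma\in\Sigma\setminus\Pi$ the form $Q_\sigma$ is unchanged, so $\ell'_\sigma=\ell_\sigma$ by Proposition \ref{P:Q}(2). By Proposition \ref{P:rigid}, $\ell'$ is the functional of $(\widehat X,t\widehat x)$. Projecting the stabilizers to $G$, we get $H=tHt^{-1}$.
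\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\tau\in\Psi$ and $\sigma=k\tau\in\Sigma$. We must show that $\overline\sigma=2\tau$ if $\tau$ is distinguished or $\tau\notin\Z\Pi$, and that $\overline\sigma=\tau$ otherwise. Note that $\sigma\in\Z\Pi$ and that distinguished spherical roots are roots of $G$.

{\it Step 1.} If $\sigma=\alpha\in\Pi$, then $k=1$ by Lemma \ref{L:log}(2), and $\alpha$ is distinguished exactly when $\alpha\in\Sigma^1$. If $\sigma=2\alpha$ with $\alpha\in\Pi$, then $\D(\alpha)=\{D\}$ and $\varphi_D=\frac12\alpha^\vee|_\X$, so $k\leqslant2$. For $k=2$ the root $\tau=\alpha$ satisfies Definition \ref{D:dist}(1), and for $k=1$ the weight $\tau$ is not a root. So the claim holds in these cases.

{\it Step 2.} Let $\sigma$ not be a multiple of a simple root; then $\overline\sigma=\sigma$. Put $c=c_{\ell_\sigma}$. There is $\alpha\in\Pi$ with $c(e_{-\alpha})\neq0$. Then $\alpha$ and $\beta=\sigma-\alpha$ are distinct roots of $\n$, and $c_{\alpha\beta}\neq0$. By \eqref{E:pos}, the derivative of $Q_\sigma$ at $e_{-\alpha}$ in the direction $e_{-\beta}$ is nonzero. If $\alpha-\beta$ were a root, it would be negative, and this would contradict the invariance of $Q_\sigma$ under $e_{\alpha-\beta}$. So $\alpha-\beta$ is not a root, and $(\alpha,\beta)\leqslant0$.

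Suppose $(\alpha,\beta)<0$. Then $\langle\sigma,\alpha^\vee\rangle$ or $\langle\sigma,\beta^\vee\rangle$ equals $1$, so $k=1$. The root in Definition \ref{D:dist}(2) is not a sum of two roots of $\n$. For the root in (3) we would have $\alpha=\alpha_2$ and $\beta=\alpha_1+\alpha_2$, whose difference is a root. So $\tau$ is not distinguished, as required.

Suppose $(\alpha,\beta)=0$. Then $\sigma$ is not a root, and $\langle\sigma,\alpha^\vee\rangle=2$, so $k\leqslant2$. The claim is clear unless $k=2$ and $\tau\in\Z\Pi$. In that case we have to show that $\tau$ is distinguished.

{\it Step 3.} Since $[e_{-\alpha},e_{-\beta}]=0$, equation \eqref{E:sym} shows that $\alpha^\vee$ and $\beta^\vee$ are proportional on $\X_{\widehat X}$. They are equal there, since both take the value $2$ on $\sigma$. Hence $2\alpha\notin\X$, so $d_\alpha=1$ and $\langle\kappa,\beta^\vee\rangle=1$. Therefore the connected diagram $J=\Supp\beta$ contains only one root of $\n$. This root is $\alpha$, which occurs in $\beta=2\tau-\alpha$ with an odd coefficient. So $J\setminus\{\alpha\}$ consists of roots of $L$. The weight $\tau\in\Z J$ is orthogonal to them, and $\langle\tau,\alpha^\vee\rangle=1$.

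We have $4(\tau,\tau)=(\alpha,\alpha)+(\beta,\beta)$, and the shortest nonzero vectors of $\Z J$ are its shortest roots. Hence $J$ is not simply laced. In type $G_2$ orthogonal roots have different lengths, so $\tau$ is a short root. Being dominant for $J$, it is the root in Definition \ref{D:dist}(3). In the other types $\alpha$ and $\beta$ must be long, and $\tau$ is again the dominant short root. In $C_r$, $r\geqslant3$, and in $F_4$ that root is orthogonal to all long simple roots. So $J$ has type $B_r$, $\alpha=\alpha_1$, and $\tau$ is as in Definition \ref{D:dist}(2).
\end{proof}

\end{document}
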